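\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\ep{\varepsilon}
\def\mes{{\rm mes}}

\title{\large\bf SHARP RATES IN THE CENTRAL LIMIT THEOREM\\
WITHOUT CRAM\'ER'S CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Kolmogorov distance between the law of a normalized sum of i.i.d. random
variables and its Edgeworth correction of any order is estimated from both
sides in terms of truncated moments and of the characteristic function $f$ of
a summand. The only assumption is that the correction be defined. This gives
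necessary and sufficient conditions for every polynomial rate faster than
$1/\sqrt n$, with no logarithmic factors. The exponents in the two-sided
estimate are optimal, and $|f|$ does not determine the order of the error for
all $n$. For finitely supported distributions, we characterize the fastest
rate and obtain a zero-one law for the typical one.
\end{abstract}

\section{Introduction}

Consider independent copies $X_1,X_2,\dots$ of a random variable $X$ with
$\E X=0$, $\E X^2=\sigma^2\in(0,\infty)$ and characteristic function $f$.
We write $\beta_s=\E\,|X|^s$, and $F_n$ stands for the distribution function of
$$
Z_n=\frac{X_1+\dots+X_n}{\sigma\sqrt n}.
$$
If $\beta_s<\infty$ for an integer $s\ge2$, one may form the Edgeworth
correction $\Phi_s$, whose definition is recalled in Section 2. In terms of the
standard normal distribution function $\Phi$ and its density $\varphi$,
$$
\Phi_2(x)=\Phi(x),\qquad
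\Phi_3(x)=\Phi(x)-\frac{\E X^3}{6\sigma^3\sqrt n}\,(x^2-1)\,\varphi(x).
$$
Our subject is the size of
$$
\Delta_n=\sup_x\,|F_n(x)-\Phi_s(x)|.
$$

Under Cram\'er's condition $\limsup_{t\to\infty}|f(t)|<1$, it is governed by the
tails of $X$, and criteria for a given rate go back to Ibragimov [I]; see also
[R], [H]. In general, the arithmetic of the distribution enters as well.
For $s=3$, Esseen [E] proved that $\Delta_n=o(1/\sqrt n)$ for non-lattice $X$.
Bobkov [Bo1] showed that, if $\beta_4<\infty$ and $p\ge2$, the relations
$\frac1{1-|f(t)|}=O(t^p)$ and $\Delta_n=O(n^{-1/2-1/p})$ are equivalent modulo
powers of logarithms. One implication there loses a factor $(\log n)^{1/p}$, and
the other a factor $(\log t)^{p/2}$. Expansions of higher order under the same
hypothesis on $f$ were obtained by Angst and Poly [A-P] and by Dolgopyat and
Fernando [D-F]. Given enough moments, the latter paper reaches every rate
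$n^{-R}$ with $R<\frac12+\frac1p$. See also [Bo2].

We show that the equivalence is exact, that it holds for all $p>0$, and that the
moment hypothesis may be replaced with a necessary one.

\begin{theorem}\label{t1}
Given $p>0$, let $s$ be the largest integer smaller than $\gamma=3+\frac2p$,
and let $\beta_s<\infty$. Then
$$
\Delta_n=O\big(n^{-\frac12-\frac1p}\big)\quad as\ \ n\to\infty,
$$
if and only if both of the following conditions hold:

\smallskip
{\rm (a)} \ $\frac{1}{1-|f(t)|}=O(t^p)$ as $t\to\infty$;

\smallskip
{\rm (b)} \ $\P\{|X|>x\}=O(x^{-\gamma})$ and, when $\gamma$ is an integer,
$\E X^\gamma 1_{\{|X|\le x\}}=O(1)$ as $x\to\infty$.
\end{theorem}

Here (b) is Ibragimov's condition. For $p\ge2$ we have $s=3$, and (b) follows
from $\beta_4<\infty$.

Theorem \ref{t1} is a consequence of an estimate which involves no hypothesis on
$f$. Put
$$
A_\lambda=\max_{t\ge1}\frac{|f(t)|^\lambda}{t}\qquad(\lambda>0).
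$$
Let $k$ be the even number among $s-1$ and $s$. With $Y=X/(\sigma\sqrt n)$ and
$\ep_n=n^{-(s-1)/2}$, define
$$
L_n=\ep_n+\sum_{j=k}^{k+2}|M_{n,j}|,\qquad
M_{n,j}=\begin{cases}
n\,\E\, Y^j1_{\{|Y|>1\}}, & j\le s,\\
n\,\E\, Y^j1_{\{|Y|\le1\}}, & j>s.
\end{cases}
$$
Since $|M_{n,j}|\le n\,\E\,|Y|^{s+1}$, this quantity is of order $\ep_n$ when
$\beta_{s+1}<\infty$.

\begin{theorem}\label{t2}
Let $\beta_s<\infty$ for an integer $s\ge2$, and let $0<\theta<\frac12$. With
some constants $c,C>0$ independent of $n$, for all $n\ge1$,
\begin{equation}\label{main}
c\,\Big(L_n+\frac{A_n}{\sqrt n}\Big)\ \le\ \Delta_n+\ep_n\ \le\
C\,\Big(L_n+\frac{A_{\theta n}}{\sqrt n}\Big).
\end{equation}
\end{theorem}

The summand $\ep_n$ is the size of the first term omitted from the expansion,
and the normal law shows that it cannot be dropped. The two sides of
\eqref{main} differ by a linear change of time, which does not affect rates
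with the doubling property.

\begin{corollary}\label{c3}
Let $\beta_s<\infty$. Let $\omega$ be a positive, non-decreasing, unbounded
function on $[1,\infty)$ such that $\omega(2x)=O(\omega(x))$ and
$\omega(x)=O(x^{(s-2)/2})$, and put $\omega(\infty)=\infty$. Then
$\Delta_n=O\big(\frac1{\sqrt n\,\omega(n)}\big)$, if and only if
$L_n=O\big(\frac1{\sqrt n\,\omega(n)}\big)$ and
\begin{equation}\label{om}
\omega\Big(\frac1{1-|f(t)|}\Big)=O(t)\quad as\ \ t\to\infty.
\end{equation}
\end{corollary}

For example, let $s\ge3$ and $\beta_{s+1}<\infty$. If $p>\frac2{s-2}$ and
$r\in\R$, or if $p=\frac2{s-2}$ and $r\ge0$, then
\begin{equation}\label{logs}
\frac1{1-|f(t)|}=O\big(t^p(\log t)^r\big)\quad\Longleftrightarrow\quad
\Delta_n=O\big(n^{-\frac12-\frac1p}(\log n)^{\frac rp}\big).
\end{equation}

One would naturally like to have the same expression on both sides of
\eqref{main}. This is impossible.

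\begin{theorem}\label{t4}
Let $s=3$.

\smallskip
{\rm (i)} There is a bounded random variable $X$ such that
$$
\limsup_{n\to\infty}\frac{\Delta_n}{1/n+A_{n/2}/\sqrt n}=\infty,\qquad
\limsup_{n\to\infty}\frac{A_{\theta n}/\sqrt n}{\Delta_n+1/n}=\infty
\quad for\ all\ \ 0<\theta<1.
$$

{\rm (ii)} There are two bounded random variables whose characteristic functions
have the same modulus, while the corresponding distances satisfy
$\limsup_{n\to\infty}\Delta_n/(\Delta_n'+1/n)=\infty$.
\end{theorem}

Thus, the upper bound in \eqref{main} is valid for all distributions precisely
when $\theta<\frac12$, and the lower bound with $A_{\theta n}$ precisely when
$\theta\ge1$. By (ii), no other functional of $|f|$ gives the order of
$\Delta_n+1/n$ for all $n$.

As an illustration, take the model $X=\xi+\alpha\xi'$ of [Bo1], where $\xi,\xi'$
are independent symmetric random signs, and let
$\Delta_n(\alpha)=\sup_x|F_n(x)-\Phi(x)|$. It is shown in [Bo1] that
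$n\Delta_n(\alpha)$ is $O(\sqrt{\log n}\,)$ for badly approximable $\alpha$,
is $O((\log n)^{3/2+\ep})$ for almost all $\alpha$, and is $O(\log n)$ on average
over $0<\alpha<1$. Whether the first two bounds can be improved is left open
there.

\begin{corollary}\label{c5}
{\rm (i)} An irrational $\alpha$ is badly approximable, if and only if
$\Delta_n(\alpha)=O(1/n)$.

\smallskip
{\rm (ii)} Let $\ell>0$ be a non-decreasing function. For almost all $\alpha$,
$\limsup_n n\Delta_n(\alpha)/\ell(n)$ is zero or infinite, according as the series
$\sum\frac1{n\ell(n)}$ converges or diverges.

\smallskip
{\rm (iii)} With an absolute constant $c>0$, we have
$\int_0^1\Delta_n(\alpha)\,d\alpha\ge c\,\frac{\log n}{n}$.
\end{corollary}

In particular, the critical power of the logarithm for typical $\alpha$ is 1.
The upper bound in (i) is essentially contained in the work of Klartag and Sodin
[K-S, Theorem 1.2], who obtained the rate $1/n$ for weighted sums under an
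arithmetic condition which covers $\alpha=\sqrt2$. Rates free of logarithms
are also known for random walks on the circle generated by irrational rotations,
cf. [Su], [H-S], [B-B].

Section 2 treats the characteristic function near the origin. The upper and the
lower bounds in \eqref{main} are proved in Sections 3 and 4, and the criteria for
rates in Section 5. In Sections 6--7, we prove Corollary \ref{c5}, extending its
first two parts to arbitrary finitely supported distributions. Theorem \ref{t4}
is proved in Section 8. Unless stated otherwise, $c$ and $C$ denote positive
constants which may depend on $s$, $\theta$ and the law of $X$, and may vary
from line to line.

\section{Edgeworth approximation near the origin}

The arguments of this section are classical in nature, cf. [I], [H], [P].
Since $Z_n$, $\Phi_s$ and $L_n$ are not affected by rescaling, we assume here that
$\sigma=1$. Denote by $f_n$ the characteristic function of $Z_n$ and by $\kappa_j$
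the cumulants of $X$. The expansion
$$
\Psi_t(z)=\exp\Big\{\sum_{j=3}^s\frac{\kappa_j}{j!}\,(it)^jz^{j-2}\Big\}
=\sum_{j=0}^\infty P_j(it)\,z^j
$$
defines polynomials $P_j$, and $\Phi_s$ is the function with $\Phi_s(-\infty)=0$
whose Fourier-Stieltjes transform is
$$
g_s(t)=e^{-t^2/2}\sum_{j=0}^{s-2}P_j(it)\,n^{-j/2}.
$$
Uniformly in $n$, we have $|\Phi_s'|\le C$ and $|g_s(t)|\le Ce^{-t^2/4}$. Put
$$
\rho(t)=f(t)-\sum_{j=0}^s\frac{\E X^j}{j!}\,(it)^j,\qquad
\rho_n(t)=n\rho(t/\sqrt n).
$$

\begin{lemma}\label{l21}
There is $\tau>0$ such that
\begin{equation}\label{e21}
|f_n(t)-g_s(t)|\le C\,\big(|\rho_n(t)|+\ep_n|t|\big)\,e^{-t^2/8},
\qquad|t|\le\tau\sqrt n.
\end{equation}
Moreover, as $n\to\infty$, uniformly over $|t|\le1$,
\begin{equation}\label{e22}
f_n(t)-g_s(t)=e^{-t^2/2}\rho_n(t)\,(1+o(1))+O(\ep_n).
\end{equation}
\end{lemma}

\begin{proof}
Near zero, $\rho(t)=o(|t|^s)$ and $f(t)-\rho(t)=1+O(t^2)$. Hence
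$$
\log f(t)=-\frac{t^2}2+\sum_{j=3}^s\frac{\kappa_j}{j!}\,(it)^j+\rho(t)
+O(|t|^{s+1}).
$$
Therefore, if $\tau$ is small and $0<|t|\le\tau\sqrt n$,
$$
f_n(t)=e^{-t^2/2}\,\Psi_t(n^{-1/2})\,e^{v_n(t)},\qquad
v_n(t)=\rho_n(t)+O(\ep_n|t|^{s+1}),\qquad|v_n(t)|\le t^2/8.
$$
For small $\tau$ we also have $|\Psi_t(z)|\le e^{t^2/8}$ in the disc
$|z|\le2\tau/|t|$. By Cauchy's estimates for the Taylor coefficients,
$$
\big|e^{-t^2/2}\,\Psi_t(n^{-1/2})-g_s(t)\big|\le
2e^{-3t^2/8}\Big(\frac{|t|}{2\tau\sqrt n}\Big)^{s-1}.
$$
The remaining part of $f_n-g_s$ is
$e^{-t^2/2}\,\Psi_t(n^{-1/2})\,(e^{v_n(t)}-1)$. Its modulus is at most
$|v_n(t)|\,e^{-t^2/4}$, which gives \eqref{e21}. On $[-1,1]$ it equals
$e^{-t^2/2}v_n(t)(1+o(1))$, since $v_n(t)\to0$ and $\Psi_t(n^{-1/2})\to1$
uniformly there. This gives \eqref{e22}.
\end{proof}

Now write $L_n=\ep_n+U_n+|V_n|$, where
$$
U_n=M_{n,k}+M_{n,k+2}=n\,\E\min\{Y^k,Y^{k+2}\},\qquad V_n=(-1)^sM_{n,k+1}.
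$$

\begin{lemma}\label{l22}
For all real $t$,
\begin{equation}\label{e23}
\Big|\rho_n(t)-\frac{(it)^{k+1}}{(k+1)!}\,V_n\Big|\le(t^k+t^{k+2})\,U_n.
\end{equation}
In addition, $(-1)^{k/2+1}\,{\rm Re}\,\rho_n(t)\ge c\,U_n$ for
$\frac12\le t\le1$.
\end{lemma}

\begin{proof}
For either parity of $s$, the difference in \eqref{e23} is equal to
$$
n\,\E\Big[e^{itY}-\sum_{j=0}^k\frac{(itY)^j}{j!}
-\frac{(itY)^{k+1}}{(k+1)!}\,1_{\{|Y|\le1\}}\Big].
$$
By Taylor's formula, the bracket is bounded in modulus by $(tY)^{k+2}$ if
$|Y|\le1$, and by $2(tY)^k/k!\le(tY)^k$ otherwise.

Next, $(-1)^{k/2+1}\,{\rm Re}\,\rho_n(t)=n\,\E H_k(tY)$, where
$$
H_k(x)=(-1)^{k/2+1}\Big(\cos x-\sum_{j=0}^{k/2}\frac{(-1)^jx^{2j}}{(2j)!}\Big).
$$
As $H_0=1-\cos x$, $H_k''=H_{k-2}$ and $H_k(0)=H_k'(0)=0$, the function $H_k$ is
positive for $x\ne0$ when $k\ge2$. It is equivalent to $x^{k+2}/(k+2)!$ at zero
and to $x^k/k!$ at infinity. Thus $H_k(x)\ge c\min\{x^k,x^{k+2}\}$.
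\end{proof}

By \eqref{e23}, $|\rho_n(t)|\le2(t^k+t^{k+2})L_n$, so that \eqref{e21} yields
\begin{equation}\label{low}
\int_0^{\tau\sqrt n}\frac{|f_n(t)-g_s(t)|}{t}\,dt\le CL_n.
\end{equation}

\section{Large values of characteristic functions. Upper bound in
Theorem \ref{t2}}

If $|f|^n$ is replaced with its maximum in the Berry-Esseen integral, a
logarithmic factor is lost. Instead, we estimate the measure of the set where
$|f|^n$ is large. We use the Cauchy-Schwarz device of Hal\'asz and Montgomery
from the theory of Dirichlet polynomials (cf. [M]). It is applied to a small
power of $|f|^n$, which allows us to reach all $\theta<\frac12$.

Suppose that, for some positive $b,t_0,\lambda,A$,
\begin{equation}\label{hyp}
|f(t)|\le e^{-bt^2}\ \ {\rm for}\ |t|\le t_0,\qquad
|f(t)|^\lambda\le A|t|\ \ {\rm for}\ |t|\ge t_0.
\end{equation}

\begin{lemma}\label{l31}
Let $N\ge1$ be an integer, $\mu=2N/\lambda$ and $0<u\le1$. Under \eqref{hyp}, for
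any interval $I$ of length $|I|\le2^{-1/\mu}u^2/A$,
$$
\mes\{t\in I:|f(t)|^\lambda\ge u\}\le\sqrt{\frac{2\pi}{bN}}\ u^{-2\mu}.
$$
\end{lemma}

\begin{proof}
Denote this set by $E$ and its measure by $|E|$. Since $|f|^{2N}$ is the
characteristic function of some random variable $S$,
$$
u^{2\mu}|E|^2\le\Big(\int_E|f(t)|^{2N}dt\Big)^2
\le\E\,\Big|\int_Ee^{itS}dt\Big|^2=\int_E\int_E|f(t-t')|^{2N}dt\,dt'.
$$
The pairs with $|t-t'|\le t_0$ contribute at most $|E|\sqrt{\pi/(2bN)}$. For the
other pairs, the integrand does not exceed $(A|I|)^\mu\le\frac12u^{2\mu}$. Hence
$\frac12u^{2\mu}|E|^2\le|E|\sqrt{\pi/(2bN)}$.
\end{proof}

\begin{proposition}\label{p32}
Let \eqref{hyp} hold with $\lambda=\theta n$, $0<\theta<\frac12$, and
$A\le1/t_0$. If $n\ge n_\theta$, then
$$
\int_{t_0}^{1/A}\frac{|f(t)|^n}{t}\,dt\le C_\theta\,\frac{A}{\sqrt{bn}},
$$
where $n_\theta$ and $C_\theta$ depend on $\theta$ only.
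\end{proposition}

\begin{proof}
Define $\mu_0>0$ by $1/\theta=2+4\mu_0$, and take $N=[\mu_0\theta n/2]$. For large
$n$ we have $N\ge1$, and then $\mu_0/2\le\mu\le\mu_0$.

Given $0<v\le1$, let $J_v$ be the part of $[\frac v{2A},\frac vA]$ lying in
$[t_0,\infty)$. On this set, $|f|^\lambda\le v$. If $0<u\le v$, then $v/u^2\ge1$,
so $J_v$ is covered by at most $C_\theta v/u^2$ intervals to which Lemma
\ref{l31} applies. Thus
$$
\mes\{t\in J_v:|f(t)|^\lambda\ge u\}\le
\frac{C_\theta}{\sqrt{bn}}\,v\,u^{-2-2\mu_0}.
$$
Since $|f|^n=(|f|^\lambda)^{2+4\mu_0}$, integration over the levels gives
$$
\int_{J_v}\frac{|f(t)|^n}{t}\,dt\le\frac{2A}{v}\cdot
\frac{C_\theta\,v}{\sqrt{bn}}\int_0^vu^{1+4\mu_0}\,u^{-2-2\mu_0}\,du
=\frac{C_\theta'A}{\sqrt{bn}}\,v^{2\mu_0}.
$$
Summing over $v=1,\frac12,\frac14,\dots$, we get the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{main}]
We may assume that $n$ is large. Since $|\Phi_s'|\le C$, Esseen's smoothing
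inequality ([P], Ch.\,V) gives, for any $T>0$,
\begin{equation}\label{BE}
c\,\Delta_n\le\int_0^T\frac{|f_n(t)-g_s(t)|}{t}\,dt+\frac1T.
\end{equation}
If $X$ is lattice, then $|f(t)|=1$ for some $t\ge1$, so $A_{\theta n}\ge c$. In
this case it suffices to take $T=\tau\sqrt n$ and use \eqref{low}.

Otherwise, $|f(t)|<1$ for $t\ne0$, and \eqref{hyp} holds with $t_0=1$, some fixed
$b>0$, $\lambda=\theta n$ and $A=\max\{A_{\theta n},\ep_n\}\le1$. We may assume
that $\tau\le\sigma$, and we take $T=\sigma\sqrt n/A$. The integral of
$|g_s(t)|/t$ over $t\ge\tau\sqrt n$ and the integral of $|f_n(t)|/t$ over
$[\tau\sqrt n,\sigma\sqrt n]$ are exponentially small in $n$. Hence, by
\eqref{low}, \eqref{BE} and Proposition \ref{p32},
$$
c\,\Delta_n\le L_n+\int_1^{1/A}\frac{|f(t)|^n}{t}\,dt+\frac A{\sqrt n}
\le C\Big(L_n+\frac{A_{\theta n}}{\sqrt n}\Big).
$$
\end{proof}

\section{Local averages. Lower bound in Theorem \ref{t2}}

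The logarithm in the converse theorem of [Bo1] comes from a pointwise bound on
$f_n-g_s$. No such loss occurs for local averages. Put $K(u)=\max\{1-|u|,0\}$.

\begin{lemma}\label{l41}
For all $0<\delta<t_*$ and $y\in\R$,
$$
\bigg|\int\frac{f_n(t)-g_s(t)}{t}\,e^{-iyt}\,
K\Big(\frac{t-t_*}{\delta}\Big)\,dt\bigg|\le2\pi\Delta_n.
$$
The same is true with $f(t)^n-g_s(\sigma\sqrt n\,t)$ in the numerator.
\end{lemma}

\begin{proof}
The function $F_n-\Phi_s$ is integrable, and its Fourier transform is
$i\,(f_n(t)-g_s(t))/t$. By Fubini's theorem, the left-hand side is at most
$\int|F_n(x)-\Phi_s(x)|\,\delta\widehat K(\delta(x-y))\,dx$, where
$\widehat K(x)=(\frac{\sin(x/2)}{x/2})^2$ has integral $2\pi$. The second
assertion follows by a change of variable.
\end{proof}

\begin{proposition}\label{p42}
We have $L_n\le C(\Delta_n+\ep_n)$.
\end{proposition}

\begin{proof}
The weight $w(t)=t^{-1}e^{-t^2/2}K(4t-3)$ is non-negative and is supported on
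$[\frac12,1]$. Let $I_n=|\int\rho_n(t)w(t)\,dt|$. By \eqref{e22} and Lemma
\ref{l41},
$$
I_n\le2\pi\Delta_n+o(L_n)+C\ep_n.
$$
The second assertion of Lemma \ref{l22} gives $U_n\le CI_n$, while \eqref{e23}
gives $|V_n|\le C(I_n+U_n)$. Thus $L_n\le C(\Delta_n+\ep_n)+o(L_n)$. This proves
the claim for large $n$, and hence for all $n$.
\end{proof}

\begin{proposition}\label{p43}
Let $\varkappa=\max\{\frac12,\,\max_{1\le t\le2}|f(t)|\}$. For all $n\ge1$,
$$
A_n\le8\pi\sqrt{20\sigma^2n+1}\ \Delta_n
+2\sup_{t\ge\sigma\sqrt n}|g_s(t)|+\varkappa^n.
$$
\end{proposition}

\begin{proof}
Let the maximum defining $A_n$ be attained at $t_*$. If $t_*\le2$ or
$|f(t_*)|\le\frac12$, then $A_n\le\varkappa^n$. In the remaining case, put
$\delta=\frac12(20\sigma^2n+1)^{-1/2}$. Since $|f'|\le\sigma$, we have
$|f|\ge\frac14$ on the interval $|t-t_*|\le\delta$. There we may choose a smooth
branch of $v(t)=n\log f(t)-\log t$. Using $|f''|\le\sigma^2$, we get
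$$
|v''|\le n\,\Big(\frac{|f''|}{|f|}+\frac{|f'|^2}{|f|^2}\Big)+1
\le20\sigma^2n+1=\frac1{4\delta^2}.
$$
As ${\rm Re}\,v$ has a local maximum at $t_*$, we have $v'(t_*)=iy$ with real $y$.
By Taylor's formula,
$$
\frac{f(t)^n}{t}\,e^{-iy(t-t_*)}=\frac{f(t_*)^n}{t_*}\,e^{z(t)},
\qquad|z(t)|\le\frac18.
$$
Here ${\rm Re}\,e^{z(t)}\ge\frac12$. The kernel in Lemma \ref{l41} has integral
$\delta$, so this lemma gives
$$
\frac\delta2\,A_n\le2\pi\Delta_n+\delta\sup_{t\ge\sigma\sqrt n}|g_s(t)|.
$$
\end{proof}

For non-lattice $X$ we have $\varkappa<1$, and therefore
\begin{equation}\label{e41}
A_n\le C\sqrt n\,\Delta_n+Ce^{-cn}.
\end{equation}
If $X$ is lattice, the interval $[-2,2]$ carries at least $3/4$ of the mass of
$F_n$ and contains $O(\sqrt n)$ of its atoms. As $\Phi_s$ is continuous, we get
$\Delta_n\ge c/\sqrt n$, and \eqref{e41} holds again, because $A_n\le1$. Together
with Proposition \ref{p42}, this completes the proof of Theorem \ref{t2}.

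\section{Criteria for a given rate}

\begin{proof}[Proof of Corollary \ref{c3}]
By the assumption, $\ep_n=O(\frac1{\sqrt n\,\omega(n)})$. Since $A_\lambda$ is
non-increasing and $\omega$ has the doubling property, each of the relations
$A_n=O(1/\omega(n))$ and $A_{n/3}=O(1/\omega(n))$ is equivalent to
\begin{equation}\label{e51}
A_\lambda\le C/\omega(\lambda)\quad\hbox{for all real }\lambda\ge1.
\end{equation}
By Theorem \ref{t2}, it remains to see that \eqref{e51} is equivalent to
\eqref{om}. Both fail in the lattice case. So we may assume that
$x=x(t)=\frac1{1-|f(t)|}$ is finite and continuous for $t\ge1$. Then \eqref{om}
means that $\omega(x)\le Ct$ for all $t\ge1$.

Assume \eqref{e51}. If $x\ge2$, then $|f(t)|^x=(1-\frac1x)^x\ge\frac14$, so that
$\frac1{4t}\le A_x\le C/\omega(x)$. If $x<2$, then $\omega(x)\le\omega(2)\,t$.

Conversely, by the doubling property,
$\omega(\lambda)\le C(1+\lambda/x)^d\,\omega(x)$ for some $d>0$ and all
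$\lambda,x\ge1$. Hence \eqref{om} implies
$$
\omega(\lambda)\,\frac{|f(t)|^\lambda}{t}\le
C\,\frac{\omega(\lambda)}{\omega(x)}\,e^{-\lambda/x}\le
C\sup_{u>0}\,(1+u)^de^{-u}.
$$
\end{proof}

To obtain \eqref{logs}, take $\omega(x)=x^{1/p}(\log x)^{-r/p}$ for large $x$. Its
inverse function is of order $t^p(\log t)^r$.

\begin{proof}[Proof of Theorem \ref{t1}]
Since $s<\gamma\le s+1$, Corollary \ref{c3} applies with $\omega(x)=x^{1/p}$, and
\eqref{om} becomes (a). We need to check that (b) is equivalent to
$L_n=O(n^{1-\gamma/2})$. The latter relation says that, along the sequence
$x=\sigma\sqrt n$ and for $j=k,k+1,k+2$,
\begin{equation}\label{e52}
\E X^j1_{\{|X|>x\}}=O(x^{j-\gamma})\ \ {\rm if}\ j\le s,\qquad
\E X^j1_{\{|X|\le x\}}=O(x^{j-\gamma})\ \ {\rm if}\ j>s.
\end{equation}
The case $j=k$ implies $\P\{|X|>x\}=O(x^{-\gamma})$. In turn, this tail bound
gives \eqref{e52} for every $j\ne\gamma$, by integration by parts. If $\gamma$ is
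an integer, then $\gamma=s+1$ is one of the three indices, and \eqref{e52} for
$j=\gamma$ is the second condition in (b) along the sequence. It extends to all
large $x$, since $\E\,|X|^\gamma1_{\{x<|X|\le2x\}}=O(1)$ by the tail bound.
\end{proof}

\section{Diophantine inequalities and finitely supported distributions}

Suppose that $X$ takes finitely many values, and that their differences generate
the group
\begin{equation}\label{grp}
h\,(\Z+\alpha_1\Z+\dots+\alpha_m\Z),\qquad h>0,\quad
\alpha=(\alpha_1,\dots,\alpha_m)\notin\mathbb Q^m.
\end{equation}
Every non-lattice distribution with finite support is of this form. In this
section and the next, we fix $s\ge m+2$, so that $L_n=O(n^{-(m+1)/2})$. We denote
by $\|\cdot\|$ the distance to the nearest integer point in the maximum norm, and
by $q$ positive integers. The vector $\alpha$ is called badly approximable if
$\inf_qq^{1/m}\|q\alpha\|>0$.

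We pass from $f$ to $\|q\alpha\|$ as in [Bo1, Section 6]. We have
$1-|f(t)|^2=2\,\E\sin^2(t(X_1-X_2)/2)$ and $2\|x\|\le|\sin\pi x|\le\pi\|x\|$. Each
value of $X_1-X_2$ is an integer combination of $h,h\alpha_1,\dots,h\alpha_m$, and
conversely. Hence, by the triangle inequality for $\|\cdot\|$,
\begin{equation}\label{e62}
c\,\big(\|u\|^2+\|u\alpha\|^2\big)\le1-|f(2\pi u/h)|\le
C\,\big(\|u\|^2+\|u\alpha\|^2\big),\qquad u\in\R.
\end{equation}
If $|u-q|\le\frac12$, then $\|q\alpha\|\le\|u\alpha\|+C\|u\|$. Therefore,
\begin{equation}\label{e63}
1-|f(2\pi u/h)|\ge c\,\|q\alpha\|^2\ \ \ (|u-q|\le1/2),\qquad
1-|f(2\pi q/h)|\le C\,\|q\alpha\|^2.
\end{equation}

\begin{lemma}\label{l61}
For all large $n$, we have $\Delta_n\ge c\,n^{-(m+1)/2}$. Moreover,
$\Delta_n\ge\frac c{q\sqrt n}$ whenever $n\|q\alpha\|^2\le1$.
\end{lemma}

\begin{proof}
If $n\|q\alpha\|^2\le1$ with large $n$, then $q$ is large, so that $2\pi q/h\ge1$.
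By \eqref{e63}, $A_n\ge\frac h{2\pi q}(1-\frac Cn)^n\ge c/q$. Dirichlet's theorem
provides such a $q\le(\sqrt n+1)^m$, whence $A_n\ge cn^{-m/2}$. Consequently, the
last term in \eqref{e41} is negligible, and $\sqrt n\,\Delta_n\ge cA_n$.
\end{proof}

\begin{proposition}\label{p62}
Let $\eta>\frac1m$ and $\eta'\in\R$, or $\eta=\frac1m$ and $\eta'\ge0$. Then
$$
\liminf_{q\to\infty}\,q^\eta(\log q)^{\eta'}\|q\alpha\|>0
\quad\Longleftrightarrow\quad
\Delta_n=O\big(n^{-\frac12-\frac1{2\eta}}(\log n)^{\eta'/\eta}\big).
$$
In particular, the fastest possible rate $\Delta_n=O(n^{-(m+1)/2})$ holds, if and
only if $\alpha$ is badly approximable.
\end{proposition}

\begin{proof}
By \eqref{e63}, the condition on the left is equivalent to
$\frac1{1-|f(t)|}=O(t^{2\eta}(\log t)^{2\eta'})$. Now apply \eqref{logs}.
\end{proof}

For $X=\xi+\alpha\xi'$, \eqref{grp} holds with $h=2$ and $m=1$, while
$\Phi_3=\Phi$. This proves Corollary \ref{c5}\,(i).

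\section{Typical and average behavior of $\Delta_n$}

The next statement contains Corollary \ref{c5}\,(ii). For typical distributions
with $m+2$ atoms, the bound $O(n^{-(m+1)/2+\ep})$ was obtained in [D-F], along
with a limit law for the normalized error at a fixed point when the atoms and
their weights are random.

\begin{proposition}\label{p71}
Let $\ell>0$ be non-decreasing on $[1,\infty)$. For almost all $\alpha\in\R^m$,
every finitely supported distribution satisfying \eqref{grp} has
$$
\limsup_{n\to\infty}\frac{n^{(m+1)/2}\,\Delta_n}{\ell(n)}=
\begin{cases}
0, & if\ \ \sum\frac1{n\ell(n)}<\infty,\\[1mm]
\infty, & if\ \ \sum\frac1{n\ell(n)}=\infty.
\end{cases}
$$
\end{proposition}

\begin{proof}
Put $a(\lambda)=\max_qq^{-1}e^{-\lambda\|q\alpha\|^2}$. By \eqref{e63},
$A_\lambda\le Ca(c\lambda)$. (The values $1\le t<\pi/h$, if any, are absorbed in
the term $q=1$, since $|f|\le1-c$ there.) If $a(\lambda)>u$, then
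$\|q\alpha\|^2<\frac1\lambda\log\frac1{qu}$ for some $q<1/u$. Hence
$$
\mes\{\alpha\in[0,1]^m:a(\lambda)>u\}\le
\sum_{q<1/u}\Big(\frac4\lambda\,\log\frac1{qu}\Big)^{m/2}\le
\frac{C_m}{u\,\lambda^{m/2}}.
$$
In the convergence case, $\sum_j1/\ell(2^j)<\infty$. By the Borel-Cantelli lemma
and periodicity, for almost all $\alpha$ and all integers $M\ge1$, we have
$a(2^j/M)=o(2^{-jm/2}\ell(2^j))$. By monotonicity, $a(n/M)=o(n^{-m/2}\ell(n))$.
Since $\ell(n)\to\infty$, the claim follows from Theorem \ref{t2}.

In the divergence case, we use Khinchine's theorem [S]: if $\psi>0$ is
non-increasing and $\sum\psi(q)^m=\infty$, then for almost all $\alpha$ the
inequality $\|q\alpha\|<\psi(q)$ has infinitely many solutions. By the integral
test, it applies to $\psi(q)=(Mq\,\ell(q^4))^{-1/m}$ for every integer $M\ge1$.
Also, by the Borel-Cantelli lemma, almost every $\alpha$ satisfies
$\|q\alpha\|\ge q^{-2}$ for all large $q$. For a large solution $q$, put
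$n=[\,\|q\alpha\|^{-2}]\le q^4$. Then $n$ is large, and Lemma \ref{l61} gives
$$
n^{(m+1)/2}\Delta_n\ge\frac c{q\,\|q\alpha\|^m}\ge cM\ell(q^4)\ge cM\ell(n),
$$
with $c$ independent of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c5}\,{\rm (iii)}]
We may assume that $n$ is large. Here $f(t)=\cos t\,\cos\alpha t$,
$1\le\sigma^2\le2$ and $\varkappa\le\cos1$. By Proposition \ref{p43}, the constants
in \eqref{e41} are therefore absolute for $0<\alpha<1$. For the reduced fractions
$j/q\in(0,1)$ with $q<\sqrt n/2$, the intervals
$|\alpha-\frac jq|\le\frac1{q\sqrt n}$ lie in $(0,1)$. They are disjoint, because
$|\frac jq-\frac{j'}{q'}|\ge\frac1{qq'}$. On such an interval,
$A_n\ge|f(\pi q)|^n/(\pi q)\ge c/q$. Hence, with Euler's function $\phi$,
$$
\int_0^1A_n\,d\alpha\ge\frac c{\sqrt n}\sum_{2\le q<\sqrt n/2}\frac{\phi(q)}{q^2}
\ge\frac{c\log n}{\sqrt n}.
$$
It remains to integrate \eqref{e41}.
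\end{proof}

\section{Optimality of the exponents. Proof of Theorem \ref{t4}}

Let $s=3$. For a bounded non-degenerate random variable $X$, we write
$\Delta_n(X)$ and $A_\lambda(X)$ for the quantities associated with $X-\E X$.
The examples are built by adding rare jumps to lattice distributions.

Let $B(y)=\frac12-\{y\}$, where $\{y\}$ is the fractional part. For a random
variable $W$, put
$$
\widehat W(j)=\E\,e^{2\pi ijW},\qquad D(W)=\sup_y|\E B(y-W)|,\qquad
a_\theta(W)=\max_{j\ge1}\frac{|\widehat W(j)|^\theta}{j}.
$$

\begin{lemma}\label{l81}
Let $\xi$ be a bounded random variable with values in $h\Z$, maximal span $h\le1$
and variance $\sigma_0^2$. Let $\zeta_n$ be independent of $\xi$, with
$|\zeta_n|\le2$ and $\P\{\zeta_n\ne0\}=O(1/n)$. Suppose that the law of the sum
$W_n$ of $n$ independent copies of $\zeta_n$ converges in total variation to the
law of $W$. Then, for any $\theta>0$,
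$$
\sqrt n\,\Delta_n(\xi+h\zeta_n)\to\frac h{\sigma_0\sqrt{2\pi}}\,D(W),\qquad
A_{\theta n}(\xi+h\zeta_n)\to\frac h{2\pi}\,a_\theta(W).
$$
\end{lemma}

\begin{proof}
Let $T_n$ be the sum of $n$ independent copies of $\xi$, independent of $W_n$, and
let $G_n$ be the correction $\Phi_3$ for $\xi-\E\xi$. Esseen's expansion for
lattice distributions ([E]; [G-K], \S43) states that, uniformly in $y$,
$$
\P\{T_n\le y\}=G_n(z)+\frac h{\sigma_0\sqrt n}\,B\Big(\frac yh\Big)\varphi(z)
+o\Big(\frac1{\sqrt n}\Big),\qquad z=\frac{y-n\E\xi}{\sigma_0\sqrt n}.
$$
Replace $y$ with $y-hW_n$ and take the expectation. Now $z$ is random, with mean
$x=(y-n\E\xi-h\E W_n)/(\sigma_0\sqrt n)$ and variance $O(1/n)$. Thus
$\E G_n(z)=G_n(x)+O(1/n)$ and $\E\,|\varphi(z)-\varphi(x)|=o(1)$, so that,
uniformly in $y$,
$$
\P\{T_n+hW_n\le y\}=G_n(x)+\frac h{\sigma_0\sqrt n}\,\varphi(x)\,
\E B\Big(\frac yh-W\Big)+o\Big(\frac1{\sqrt n}\Big).
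$$
The second and third cumulants of $\xi+h\zeta_n$ differ from those of $\xi$ by
$O(1/n)$. Hence the Edgeworth approximation to the left-hand side is
$G_n(x)+O(1/n)$, uniformly in $y$. Since $\E B(y/h-W)$ is $h$-periodic, while $x$
changes by $O(1/\sqrt n)$ over a period, the first limit follows.

For the second, we have to maximize
$t^{-1}|\E e^{it\xi}|^{\theta n}\,|\E e^{ithW_n}|^\theta$ over $t\ge1$. The last
factor converges uniformly to the continuous function $|\E e^{ithW}|^\theta$. The
middle one equals 1 on $\frac{2\pi}h\Z$ and tends to zero uniformly on compact
sets disjoint from this lattice. The product is at most $1/t$, and the claim
follows.
\end{proof}

Given a finite measure $\nu$ on $[0,1)$ with total mass $|\nu|$, let $\zeta_n$
have the law $(1-\frac{|\nu|}n)\,\delta_0+\frac1n\,\nu$ for $n\ge|\nu|$. By the
Poisson approximation to the binomial law, the hypotheses of the lemma are
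fulfilled with a compound Poisson variable $W$, for which
$$
\widehat W(j)=\exp\int(e^{2\pi ijx}-1)\,d\nu(x).
$$
Let $W'$ denote an independent copy of $W$.

\begin{lemma}\label{l82}
Let $0<\theta<1$. Each of the ratios
$$
\frac{D(W)}{a_{1/2}(W)},\qquad\frac{a_\theta(W)}{D(W)},\qquad
\frac{D(W+W')}{D(W-W')}
$$
can be made arbitrarily large, with a positive denominator, by a suitable choice
of $\nu$.
\end{lemma}

\begin{proof}
For the first ratio, let $Q$ be the product of all primes $p\le N$, and let
$\nu=2\sum_{p\le N}(\log p)\,\nu_p$, where $\nu_p$ is the uniform distribution on
$\{0,\frac1p,\dots,\frac{p-1}p\}$. Then
$$
\widehat W(j)=\prod_{p\le N,\ p\nmid j}p^{-2}=\Big(\frac{\gcd(j,Q)}Q\Big)^2,
$$
so that $a_{1/2}(W)=1/Q$. The function $\E B(y-W)$ has a jump of size
$\P\{W\in\Z\}$ at zero. Since $QW$ is integer-valued,
$$
2D(W)\ge\P\{W\in\Z\}=\frac1Q\sum_{j=1}^Q\widehat W(j)
=\frac1Q\prod_{p\le N}\Big(1+\frac{p-1}{p^2}\Big).
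$$
The product tends to infinity with $N$, because $\sum_p1/p=\infty$.

For the second ratio, let $\nu$ have the constant density $N$. Then $\{W\}$ is a
mixture of $\delta_0$, with weight $e^{-N}$, and the uniform distribution. Hence
$D(W)=\frac12e^{-N}$, while $a_\theta(W)=e^{-\theta N}$.

For the third ratio, let $\nu$ have the density
$\frac\pi2\sum_{j=1}^N(1+\sin2\pi jx)$, and put $b=e^{-\pi N}$. Then
$\widehat W(j)=\sqrt b\,e^{i\pi/4}$ for $1\le j\le N$, and $\widehat W(j)=\sqrt b$
for $j>N$. So $\{W-W'\}$ is a mixture of $\delta_0$, with weight $b$, and the
uniform distribution, whence $D(W-W')=b/2$. The law of $\{W+W'\}$ differs from this
mixture by a measure whose density is a real trigonometric polynomial with mean
zero. Its integral against $e^{2\pi ijx}$ is $b(i-1)$ for $1\le j\le N$, and is
zero for $j>N$. As $B$ has the Fourier series
$\sum_{j\ge1}\frac{\sin2\pi jy}{\pi j}$, we get
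$$
D(W+W')\ge|\E B(-W-W')|=b\,\Big|\frac12-\sum_{j=1}^N\frac1{\pi j}\Big|.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\mathcal P$ be the set of all non-degenerate probability measures on $[-1,1]$
with the weak topology. It is open in a compact metrizable space, so Baire's
theorem applies to $\mathcal P$ and to $\mathcal P^2$. For fixed $n$ and $\lambda$,
the functionals $\Delta_n$ and $A_\lambda$ are continuous on $\mathcal P$.
Indeed, weak convergence implies convergence of moments and of the laws of $Z_n$
in the L\'evy metric, while $\Phi_3$ is Lipschitz. It also implies locally uniform
convergence of characteristic functions.

Call a law $h$-regular if its support is $h\Z\cap[-1+h,1-h]$, where $1/h\ge2$ is an
integer. Such laws are dense in $\mathcal P$, and pairs of such laws with a common
$h$ are dense in $\mathcal P^2$. If $\xi$ is $h$-regular and $\zeta_n$ is built from
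$\nu$ as above, then the law of $\xi+h\zeta_n$ belongs to $\mathcal P$ and converges
to the law of $\xi$.

Let $R_n$ be either of the ratios in (i), with a fixed rational $\theta\in(0,1)$ in
the second case. For each integer $M$, the set $\{\sup_nR_n>M\}$ is open in
$\mathcal P$. By Lemma \ref{l81}, $R_n(\xi+h\zeta_n)$ converges to the corresponding
ratio in Lemma \ref{l82}, multiplied by a positive factor which does not depend on
$\nu$. For a suitable $\nu$, the limit exceeds $M$. Hence this open set is dense.
By Baire's theorem, all of these countably many sets have a common point. As
$A_\lambda$ is monotone in $\lambda$, this proves (i).

For (ii), let $\chi,\chi'$ be independent with laws in $\mathcal P$, and consider
the continuous functionals
$$
R_n=\frac{\Delta_n(\chi+\chi')}{\Delta_n(\chi-\chi')+1/n}
$$
on $\mathcal P^2$. Take $\chi=\xi+h\zeta_n$ and $\chi'=\xi'+h\zeta_n'$, where
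$\xi,\xi'$ are $h$-regular, $\zeta_n'$ is a copy of $\zeta_n$, and all four
variables are independent. Both $\xi+\xi'$ and $\xi-\xi'$ have maximal span $h$,
and their variances are equal. By Lemma \ref{l81}, applied with
$\zeta_n\pm\zeta_n'$, we have $R_n\to D(W+W')/D(W-W')$. As before, Lemma \ref{l82}
and Baire's theorem give a pair with $\sup_nR_n=\infty$. The variables $\chi+\chi'$
and $\chi-\chi'$, once centered, have the required properties.
\end{proof}

\noindent
{\bf Remark.} For bounded $X$ and $s>3$, we have $\Phi_s-\Phi_3=O(1/n)$ uniformly
on the line. Hence Theorem \ref{t4} remains true for corrections of every order
$s\ge3$.

\end{document}
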